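# The $hp$-version of the hybrid boundary element method for high-frequency scattering by nontrapping polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scattering of a plane wave with wavenumber $k$ by a finite union of sound-soft polygons. We assume only that the billiard trajectories which miss the vertices escape in bounded time. We construct $hp$ boundary element spaces whose best approximation error decays exponentially in the square root of the number of degrees of freedom, at a rate independent of $k$. Whenever the problem is polynomially conditioned, a least squares method then reaches accuracy $\varepsilon$ with $O(\log^2(k/\varepsilon))$ degrees of freedom. This covers all $k\ge1$ if the scatterer is strictly star-shaped, or if no trajectory aligns three vertices. In the remaining cases, it covers all $k$ outside a set of arbitrarily small measure. Such bounds were known for convex polygons and for a class of polygons with right-angled re-entrant corners. The proof rests on an exact decomposition of the field into finitely many waves with explicit phases and analytic amplitudes.

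**AMS subject classification:** 65N38, 65N15, 35J05, 78A45

**Keywords:** high-frequency scattering, nonconvex polygons, multiple scattering, hybrid numerical-asymptotic methods, $hp$-methods

## 1 Introduction

Boundary element methods based on piecewise polynomials need at least of the order of $k$ unknowns to resolve a planar scattering problem with wavenumber $k$. Hybrid numerical-asymptotic methods, surveyed in [4], aim to remove this growth. They multiply the polynomials by oscillatory factors suggested by the geometrical theory of diffraction [15].

For convex polygons, the theory is due to Chandler-Wilde and Langdon [6]. Hewett, Langdon, and Melenk [14] proved that the $hp$-version needs $O(\log^2k)$ unknowns for a fixed accuracy. Chandler-Wilde, Hewett, Langdon, and Twigger [5] extended the analysis to nonconvex polygons whose re-entrant corners are right angles and satisfy a visibility condition. Hewett [13] analyzed the approximation across a shadow boundary for a single wedge. The work [10] couples a hybrid space on a convex polygon with standard spaces on small neighbouring obstacles.

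These analyses rely on canonical domains, such as a half-plane or a wedge, whose solutions are known explicitly. The extension to general nonconvex polygons is raised in [4, 5] and, to our knowledge, has remained open, even for star-shaped polygons. One has to deal with partial illumination, repeated reflections, and infinitely many orders of diffraction. The aim of this paper is to solve this approximation problem for all nontrapping configurations of polygons.

We follow the strategy that Čertík, Gardini, Manzini, Mascotto, and Vacca [2] use for virtual element approximations of eigenvalues. There, the stability and interpolation constants are only bounded by powers of the degree, and these losses are absorbed by exponential convergence. We employ the same layered meshes and linearly increasing degrees, which go back to Guo and Babuška [11], and we accept the loss of powers of $k$ and of the local mesh size. In the convex case, powers of $k$ are absorbed in this way in [14]. Since such losses are harmless, we need no asymptotic expansion. It is enough to describe the *last* diffraction that a wave undergoes, in terms of the unknown field itself.

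This is done in two steps. First, we apply Green's formula in the plane obtained by unfolding all the trajectories issued from the observation point. This plane has finitely many slits, and each slit produces a diffracted wave. Second, we continue each amplitude to complex angles, rotating the slit so that the kernel stays bounded.

Representing amplitudes by integrals of the unknown field along half-lines is an idea of [6]. The freedom to rotate the half-line is familiar from the Sommerfeld–Malyuzhinets theory of wedges. Exact infinite diffraction series were given by Šťovíček [18] and by Hannay and Thain [12], and the doubling of the domain is used, for instance, in [1].

Section 2 introduces the spaces and the method, and Section 3 contains the convergence analysis. In Section 4, we combine it with known stability bounds and count the degrees of freedom. Section 5 states what remains open.

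**Notation.** The norm of $L^2(D)$ is $\|\cdot\|_{0,D}$, and $\mathbb P_p(I)$ is the space of polynomials of degree at most $p$ on a segment $I$. We set $\omega(\varphi)=(\cos\varphi,\sin\varphi)$. We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on the scatterer and on the parameters $\sigma,\mu$ of Section 2.2. In particular, $C$ is independent of $k$, of the direction of incidence, and of the refinement level. Two-sided bounds are denoted by $\approx$.

**The continuous problem.** Let $\mathcal O$ be a finite union of simple open polygons with disjoint closures. Set $\Omega=\mathbb R^2\setminus\overline{\mathcal O}$ and $\Gamma=\partial\Omega$, and let $\mathbf n$ be the unit normal pointing into $\Omega$. The angle of $\Omega$ at a vertex $P$ is $\beta_P\in(0,2\pi)\setminus\{\pi\}$. We fix an open disc $B\supset\overline{\mathcal O}$ with centre $0$ and radius $R_0$.

Given $k\ge1$ and a unit vector $d$, let $u^i(x)=\mathrm e^{ikd\cdot x}$. We seek $u=u^i+u^s\in H^1_{\rm loc}(\overline\Omega)$ such that
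$$
\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad \partial_{|x|}u^s-iku^s=o(|x|^{-1/2}).
$$
Solutions satisfying the last condition are called radiating. This property is invariant under isometries of the plane.

Set $\Phi(r)=\frac i4H_0^{(1)}(kr)$. The Neumann trace $q=\partial_{\mathbf n}u\in L^2(\Gamma)$ determines the field through
$$
u(x)=u^i(x)-\int_\Gamma\Phi(|x-y|)\,q(y)\,ds(y).\tag{1}
$$
With $S_k$ and $D_k'$ the single layer and adjoint double layer operators, it solves
$$
\mathcal A_kq=f,\qquad \mathcal A_k=\tfrac12I+D_k'-ikS_k,\qquad f=\partial_{\mathbf n}u^i-iku^i .
$$
The operator $\mathcal A_k$ is invertible on $L^2(\Gamma)$, and $\|\mathcal A_k\|\lesssim k^{1/2}$; see [3, 4]. We define
$$
\kappa(k)=1+\|\mathcal A_k^{-1}\|,\qquad M=1+\|u\|_{0,\Omega\cap4B}.
$$
Since $|\Phi(r)|\lesssim(kr)^{-1/2}$ and $\|q\|_{0,\Gamma}\lesssim k\,\kappa(k)$, formula (1) and the Cauchy–Schwarz inequality give
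$$
M\lesssim k^{1/2}\kappa(k).\tag{2}
$$

## 2 The hybrid boundary element method

We describe the phases and an associated polygonal decomposition of $\Omega$ in Section 2.1, the spaces in Section 2.2, and the method in Section 2.3.

### 2.1 Nontrapping polygons and polygonal cells

A *trajectory* is a path in $\overline\Omega$, parametrized by arclength, that is straight except for specular reflections at $\Gamma$. It may contain vertices only as endpoints. The following assumption is in force throughout.

- **(NT)** There is $T>0$ such that the part of any trajectory lying in $B$ has length at most $T$.

Rays may still be diffracted back and forth between vertices forever. Examples are given in Section 4.

**Lemma 2.1.** *There is $m\in\mathbb N$ such that every trajectory has at most $m$ reflections.*

*Proof.* There is $\ell_0>0$ such that a piece of trajectory of length $\ell_0$ either meets at most one side, or lies in a disc about a vertex $P$ in which $\Omega$ is a wedge. In the first case, it has at most one reflection. In the second, it unfolds to a segment subtending an angle smaller than $\pi$ at $P$, so it has at most $\lceil\pi/\beta_P\rceil$ reflections. All reflections occur in $B$, and a trajectory that leaves $B$ does not return. Hence (NT) gives the claim. ∎

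Let $\mathcal G$ be the set of products of at most $m$ reflections in lines containing sides of $\Gamma$, including the identity. Writing $g'$ for the linear part of $g$, we introduce the finite sets
$$
\mathcal Q=\{gP:\ g\in\mathcal G,\ P\text{ a vertex}\},\qquad \mathcal D=\{g'd:\ g\in\mathcal G\}.
$$
A trajectory starting at $y_0$ with direction $\omega$ has the form
$$
y(s)=g^{-1}(y_0+s\omega),\qquad g\in\mathcal G,\tag{3}
$$
where $g$ changes only at the reflections. If it reaches a vertex at time $s$, then $y_0+s\omega\in\mathcal Q$. If it escapes to infinity in the direction $-d$, then $-\omega\in\mathcal D$. Moreover, with $\delta$ the distance to the set of vertices,
$$
\delta(y(s))\ge\operatorname{dist}(y_0+s\omega,\mathcal Q).\tag{4}
$$

Let $\mathcal L$ consist of the lines through two points of $\mathcal Q$, and of the lines through a point of $\mathcal Q$ with direction in $\mathcal D$. Removing these lines from $\Omega$ leaves finitely many open convex polygons, possibly unbounded, which we call *cells*. Removing from $\Gamma$ the points that lie on two distinct lines of $\mathcal L$ leaves open segments, which we call *edges*.

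Each edge lies on the boundary of one cell. No edge contains a point of $\mathcal Q$, because the vertices are not all collinear. The number of edges is bounded independently of $k$ and $d$.

### 2.2 $hp$-boundary element spaces

Fix $\sigma\in(0,1)$ and an integer $\mu\ge1$. Given $n\ge1$, we subdivide each edge $e$, of length $h_e$, at the points whose distance from the nearest endpoint is $\sigma^ih_e/2$, $i=0,\dots,n$.

The elements touching the endpoints form the layer $L_0^n$. For $1\le j\le n$, the layer $L_j^n$ consists of the elements on which this distance ranges between $\sigma^{n-j+1}h_e/2$ and $\sigma^{n-j}h_e/2$. An element $I\in L^n_j$ has length $h_I$ and degree $p_I=\mu(j+1)$.

The space $V_n\subset L^2(\Gamma)$ consists of the functions whose restriction to each element $I$ has the form
$$
\sum_{d'\in\mathcal D}c_{d'}\,\mathrm e^{ikd'\cdot x}+\sum_{Q\in\mathcal Q}w_Q(x)\,\mathrm e^{ik|x-Q|},\qquad c_{d'}\in\mathbb C,\quad w_Q\in\mathbb P_{p_I}(I).
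$$
The mesh and the degrees do not depend on $k$, and
$$
\dim V_n\lesssim n^2.\tag{5}
$$

### 2.3 The discrete problem

The method reads:
$$
\text{find }q_n\in V_n\text{ such that }\quad(\mathcal A_kq_n,\mathcal A_kw)_{0,\Gamma}=(f,\mathcal A_kw)_{0,\Gamma}\quad\forall w\in V_n.\tag{6}
$$
Its unique solution minimizes $\|\mathcal A_k(q-w)\|_{0,\Gamma}$ over $V_n$. Therefore
$$
\|q-q_n\|_{0,\Gamma}\lesssim k^{1/2}\kappa(k)\inf_{w\in V_n}\|q-w\|_{0,\Gamma}.\tag{7}
$$
We denote by $u_n$ the field obtained by inserting $q_n$ in (1).

## 3 Convergence analysis

After some preliminaries in Section 3.1, we study the waves issued from one vertex in Section 3.2. Section 3.3 shows that finitely many such waves describe the diffracted field exactly. The error estimates follow in Section 3.4.

### 3.1 Some auxiliary results

We begin with rough pointwise bounds. Set $\lambda=\min_P\pi/\beta_P\in(\frac12,1)$.

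**Lemma 3.1.** *In $\overline\Omega$, away from the vertices,*
$$
|u|\lesssim kM,\qquad|\nabla u|\lesssim k^2M\,(1+\delta^{\lambda-1}).\tag{8}
$$
*If $|y|\ge3R_0$ and $\nu$ is a unit vector with $|\nu\cdot y|\le R_0$, then*
$$
|\nu\cdot\nabla u^s(y)|\lesssim k^{3/2}M\,|y|^{-3/2}.\tag{9}
$$

*Proof.* Let $\ell=c/k$, with $c>0$ small. Consider first the points of $\overline\Omega\cap3B$ with $\delta\ge\ell/2$. Interior estimates on discs of radius $\approx\ell$, after odd reflection across a side if needed, give $|u|+\ell|\nabla u|\lesssim\ell^{-1}M$.

Within distance $\ell$ of a vertex $P$, separation of variables gives
$$
u=\sum_{j\ge1}c_j\frac{J_{\nu_j}(ks)}{J_{\nu_j}(k\ell)}\sin(\nu_j\varphi),\qquad\nu_j=j\pi/\beta_P .
$$
By the power series of the Bessel functions, the quotient is $\approx(s/\ell)^{\nu_j}$ and its derivative is $\lesssim\nu_js^{-1}(s/\ell)^{\nu_j}$, uniformly in $j$. Orthogonality yields $|c_j|\lesssim\nu_j^{1/2}\ell^{-1}M$. Summing for $s\le\ell/2$ completes the proof of (8) in $3B$.

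Next, take $\chi\in C_c^\infty(2B)$ equal to $1$ near $\overline B$, and set $F=2\nabla\chi\cdot\nabla u^s+u^s\Delta\chi$. Caccioppoli's inequality gives $\|F\|_{L^1}\lesssim kM$. Since $u^s$ is radiating,
$$
u^s(y)=\int_{2B}\Phi(|y-y'|)F(y')\,dy'\qquad\text{for }|y|\ge3R_0 .
$$
Here $|\Phi|+k^{-1}|\Phi'|\lesssim(k|y|)^{-1/2}$, which proves (8) outside $3B$. Finally, $|\nu\cdot(y-y')|/|y-y'|\lesssim|y|^{-1}$ gives (9). ∎

Any two solutions $U,\Psi$ of the Helmholtz equation satisfy, in polar coordinates $y=s\,\omega(\varphi)$,
$$
\partial_s\big[s(\Psi\,\partial_sU-U\partial_s\Psi)\big]+\partial_\varphi\big[s^{-1}(\Psi\,\partial_\varphi U-U\partial_\varphi\Psi)\big]=0.\tag{10}
$$
We shall integrate (10) over unbounded sectors. The next lemma, in which $k$ is fixed, evaluates the contribution from infinity.

**Lemma 3.2.** *For large $|y|$, let $U(y)=c\,\mathrm e^{ikd'\cdot y}+v(y)$, where $|d'|=1$ and $v$ is radiating. Let $\Psi(y)=\Phi(|y-z|)$ with $z\in\mathbb R^2$. Assume that $0<\varphi_2-\varphi_1\le2\pi$ and that $\omega(\varphi_1),\omega(\varphi_2)\ne-d'$. Then*
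$$
\lim_{R\to\infty}\int_{\varphi_1}^{\varphi_2}R\,(\Psi\,\partial_sU-U\partial_s\Psi)\big|_{s=R}\,d\varphi=
\begin{cases}c\,\mathrm e^{ikd'\cdot z}&\text{if }-d'\in\omega((\varphi_1,\varphi_2)),\\0&\text{otherwise.}\end{cases}
$$

*Proof.* Uniformly in $\varphi$,
$$
\Psi=(8\pi kR)^{-1/2}\mathrm e^{i\pi/4}\mathrm e^{ik(R-\omega\cdot z)}+O(R^{-3/2}),\qquad\partial_s\Psi=ik\Psi+O(R^{-3/2}).
$$
The contribution of $v$ tends to zero by the radiation condition. Up to $O(R^{-1/2})$, that of the plane wave is
$$
ikc\,\mathrm e^{i\pi/4}\Big(\frac R{8\pi k}\Big)^{1/2}\int_{\varphi_1}^{\varphi_2}(d'\cdot\omega-1)\,\mathrm e^{-ik\omega\cdot z}\,\mathrm e^{ikR(1+d'\cdot\omega)}\,d\varphi .
$$
Where $\omega\neq-d'$, the factor $d'\cdot\omega-1=-(d'\cdot\partial_\varphi\omega)^2/(1+d'\cdot\omega)$ is a smooth multiple of the derivative of the phase. After a smooth partition of unity, one integration by parts shows that this region contributes $O(R^{-1/2})$. If the point $\omega=-d'$ is present, the stationary phase formula gives the limit $c\,\mathrm e^{ikd'\cdot z}$. ∎

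### 3.2 Waves issued from a vertex

Let $X$ be the surface obtained by gluing two copies of $\overline\Omega$ along $\Gamma$, and let $\operatorname{pr}:X\to\overline\Omega$ be the projection. We identify $\Omega$ with the first copy and orient $X$ accordingly. The surface is flat, with a cone point of angle $2\beta_P$ at each vertex $P$. Its geodesics, which we stop when they reach a vertex, project onto trajectories.

We extend $u$ to the second copy as $-u\circ\operatorname{pr}$. By the reflection principle, $u$ solves the Helmholtz equation on $X$ away from the vertices.

Let $\gamma_P(s,\varphi)$ be the geodesic leaving $P$ with angle $\varphi\in\mathbb R$, measured in the positive sense. It is $2\beta_P$-periodic in $\varphi$. We call $\varphi$ *exceptional* if this geodesic reaches a vertex, or if its projection escapes in the direction $-d$. Otherwise, $\varphi$ is *regular*.

By (3), each period contains finitely many exceptional angles. The directions of the sides are among them. The regular angles therefore form open intervals $J$ of length smaller than $2\pi$.

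On such an interval, $U_P(s,\varphi)=u(\gamma_P(s,\varphi))$ solves the Helmholtz equation in the planar sector $\{y=s\,\omega(\varphi):s>0,\ \varphi\in J\}$. By (NT), there is $s_0\ge1$, with $s_0\lesssim1$, such that $\operatorname{pr}\gamma_P(s,\varphi)$ lies outside $3B$ and has modulus $\approx s$ for $s\ge s_0$.

The map $y\mapsto\operatorname{pr}\gamma_P(s,\varphi)$ is a local isometry on the connected set $\{s>s_0,\ \varphi\in J\}$, hence the restriction of a plane isometry $g$. On this set,
$$
U_P=c\,\mathrm e^{ikd'\cdot y}\pm u^s\circ g,\qquad|c|=|d'|=1,\qquad \omega(\varphi)\ne-d'\quad\forall\varphi\in J.\tag{11}
$$
For $r>0$ and regular $\psi$, we define the improper integral
$$
W_P(r,\psi)=\int_0^\infty\Phi(r+s)\,\partial_\varphi U_P(s,\psi)\,\frac{ds}s.\tag{12}
$$
The next result shows that $W_P$ oscillates only through the factor $\mathrm e^{ikr}$.

**Theorem 3.3.** *There is an absolute constant $c_0\in(0,1)$ with the following property. For every vertex $P$ and every interval $J$ of regular angles, the integral (12) converges for $\psi\in J$, and $a_J=\mathrm e^{-ikr}W_P$ extends holomorphically to*
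$$
\{r\in\mathbb C\setminus\{0\}:|\arg r|<c_0\}\times\{\psi\in\mathbb C:\operatorname{dist}(\psi,J)<c_0\}.
$$
*Moreover, given $R_1>0$, the bound*
$$
|a_J(r,\psi+\eta)|\lesssim k^{3/2}M\tag{13}
$$
*holds, with a constant depending also on $R_1$, whenever $|r|\le R_1$, $\eta\in\mathbb C$, $|\eta|\le c_0/(4k)$, and*
$$
|\operatorname{Im}\psi|\le c_0/4,\qquad\operatorname{Re}\psi+\operatorname{Im}\psi\in\overline J.\tag{14}
$$

*Proof.* Let $|\arg r|<c_0$, $0<|r|\le R_1$, $|\zeta|<c_0$, and $s>0$. Define
$$
\rho=(r^2+s^2+2rs\cos\zeta)^{1/2}=(r+s)\Big(1+\frac{2rs(\cos\zeta-1)}{(r+s)^2}\Big)^{1/2}.
$$
For small $c_0$, we have $\rho=(r+s)(1+O(c_0^2))$. Thus $|\rho|\approx|r|+s$ and $\arg\rho=O(c_0)$. We shall use the identities
$$
\rho-r-s=\frac{2rs(\cos\zeta-1)}{\rho+r+s},\qquad\rho-s-r\cos\zeta=\frac{r^2\sin^2\zeta}{\rho+s+r\cos\zeta}.\tag{15}
$$
By the first one, $\vartheta=\sup_{s>0}|\mathrm e^{ik(\rho-r)}|$ is at most $\mathrm e^{Ck|r|}$. For $\varphi\in J$, we set
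$$
F_\varphi(r,\zeta)=\int_0^\infty\Big[\Phi(\rho)\,\frac{\partial_\varphi U_P(s,\varphi)}s-\Phi'(\rho)\,\frac{r\sin\zeta}\rho\,U_P(s,\varphi)\Big]ds.\tag{16}
$$

*Step 1: $F_\varphi$ is holomorphic and $|\mathrm e^{-ikr}F_\varphi|\lesssim\vartheta\,k^{3/2}M$, uniformly in $\varphi\in J$.* The standard bounds for Hankel functions in a sector give
$$
|\mathrm e^{-ikr}\Phi(\rho)|\lesssim\vartheta\,(ks)^{-1/2},\qquad|\mathrm e^{-ikr}\Phi'(\rho)|\lesssim\vartheta\,k^{1/2}\big(|\rho|^{-1/2}+|\rho|^{-1}\big).
$$
Since $\int_0^\infty|r|\,(|\rho|^{-3/2}+|\rho|^{-2})\,ds\lesssim1$, the second term of (16) obeys the claimed bound by (8).

In the first term, $s^{-1}\partial_\varphi U_P$ is the derivative of $u$ normal to the geodesic. By (4) and (8), it is bounded by $Ck^2M(1+\sum_{Q\in\mathcal Q}|s-s_Q|^{\lambda-1})$ for suitable real numbers $s_Q$. As $\lambda>\frac12$, the integral $\int_0^{s_0}s^{-1/2}|s-s_Q|^{\lambda-1}ds$ is bounded uniformly in $s_Q$. This settles the range $s<s_0$.

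For $s>s_0$, we use (11). The projected geodesic runs along a line meeting $B$, so (9) applies. The part containing $u^s$ is therefore bounded by $C\vartheta kM\int_{s_0}^\infty s^{-2}ds$.

It remains to treat the plane wave. The Hankel asymptotics and the second identity in (15) give
$$
\mathrm e^{-ikr}\Phi(\rho)=(8\pi ks)^{-1/2}\mathrm e^{i\pi/4}\mathrm e^{iks}\mathrm e^{ikr(\cos\zeta-1)}+O\big(\vartheta\,k^{1/2}s^{-3/2}\big).
$$
Here we used $|\mathrm e^{ikr(\cos\zeta-1)}|\le\vartheta$, which follows by letting $s\to\infty$, and $|\mathrm e^{z}-\mathrm e^{z'}|\le|z-z'|\max(|\mathrm e^z|,|\mathrm e^{z'}|)$.

This kernel multiplies $ikc\,(d'\cdot\partial_\varphi\omega)\,\mathrm e^{iks\,d'\cdot\omega}$. The remainder contributes $O(\vartheta k^{3/2})$. The leading term is a convergent Fresnel integral with frequency $k(1+d'\cdot\omega)>0$, and contributes at most
$$
C\vartheta\,k^{1/2}\,|d'\cdot\partial_\varphi\omega|\,\big(k(1+d'\cdot\omega)\big)^{-1/2}=C\vartheta\,(1-d'\cdot\omega)^{1/2}\lesssim\vartheta .
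$$
For fixed $k$ and $\varphi$, all these integrals converge locally uniformly in $(r,\zeta)$. Hence $F_\varphi$ is holomorphic.

*Step 2: the half-line can be rotated.* Let $r>0$, $\psi\in\mathbb R$, and let $\varphi_1<\varphi_2$ be points of $J$ at distance less than $c_0$ from $\psi$. For $\zeta=\psi-\varphi$, the quantity $\rho$ is the distance from $s\,\omega(\varphi)$ to $z=-r\,\omega(\psi)$. This point lies outside the closed sector $\varphi_1\le\varphi\le\varphi_2$. With $\Psi=\Phi(\rho)$, the integrand of (16) is $s^{-1}(\Psi\partial_\varphi U_P-U_P\partial_\varphi\Psi)$.

We integrate (10) over the sector. The small arc at the apex contributes nothing in the limit, by (8). Neither does the arc at infinity, by (11) and Lemma 3.2. Hence
$$
F_{\varphi_1}(r,\psi-\varphi_1)=F_{\varphi_2}(r,\psi-\varphi_2).
$$
By the identity theorem, the functions $F_\varphi(r,\psi-\varphi)$, $\varphi\in J$, define a single holomorphic function. It extends $W_P(r,\psi)=F_\psi(r,0)$. Since $R_1$ is arbitrary, the first assertion follows.

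*Step 3: choice of the half-line.* By continuity, we may assume in (14) that $\varphi=\operatorname{Re}\psi+\operatorname{Im}\psi$ belongs to $J$. Set $\tau=\operatorname{Im}\psi$. Then $\zeta=\psi-\varphi=(i-1)\tau$, and
$$
2(\cos\zeta-1)=2i\tau^2\,(1+O(\tau^2)).
$$
By (15), $\rho-r-s$ either vanishes or has argument $\frac\pi2+O(c_0)$. For small $c_0$, we conclude that $\operatorname{Im}(\rho-r)\ge0$ for all $s>0$.

Since $|\partial_\zeta\rho|\lesssim|r|$, replacing $\zeta$ by $\zeta+\eta$ changes $\rho$ by $O(1/k)$. Thus $\vartheta\lesssim1$ at $(r,\zeta+\eta)$, and Step 1 gives (13). ∎

### 3.3 Decomposition of the field

For $x\in\Omega$, let $\gamma_x(s,\alpha)$ be the geodesic of $X$ starting at $x$ with direction $\omega(\alpha)$. For $Q\in\mathcal Q$, set $r_Q(x)=|x-Q|$, and let $\alpha_Q(x)$ be the angle of $Q-x$.

**Lemma 3.4.** *For every cell $K$, there are a set $\mathcal Q_K\subset\mathcal Q$ and vertices $P(Q)$, $Q\in\mathcal Q_K$, such that the following holds for all $x\in K$.*

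1. *The geodesics from $x$ that reach a vertex are exactly those with angles $\alpha_Q$, $Q\in\mathcal Q_K$. These angles are distinct. The geodesic with angle $\alpha_Q$ has length $r_Q$, and its reversal is $\gamma_{P(Q)}(\cdot,\theta_Q(x))$. Up to an additive constant, $\theta_Q$ is the polar angle about $Q$ on $K$.*
2. *The angles $\theta_Q(x)\pm\pi$ are regular. For $s>0$, the point $\gamma_x(r_Q+s,\alpha)$ tends to $\gamma_{P(Q)}(s,\theta_Q+\pi)$ as $\alpha\uparrow\alpha_Q$, and to $\gamma_{P(Q)}(s,\theta_Q-\pi)$ as $\alpha\downarrow\alpha_Q$. The tangent vectors converge as well.*

*Proof.* Since $x$ lies on no line of $\mathcal L$, a half-line from $x$ contains at most one point of $\mathcal Q$. By (3), a vertex can thus be reached only with angle $\alpha_Q$ and at time $r_Q$, for some $Q\in\mathcal Q$. In particular, $\gamma_x(r_Q,\alpha_Q)$ is defined for all $Q\in\mathcal Q$ and $x\in K$.

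Consider the geodesics issued from this endpoint in directions close to the one leading back to $x$. They fill a thin flat sector, which unfolds to a planar sector with apex $Q$ containing a neighbourhood of $x$. Hence the endpoint is locally constant in $x$, and therefore constant on $K$. We let $\mathcal Q_K$ be the set of those $Q$ for which it is a vertex. The same sector gives the description of $\theta_Q$.

For the second assertion, continue the geodesic beyond $P=P(Q)$ by $\gamma_P(\cdot,\theta_Q+\pi)$. The resulting path makes the angle $\pi$ at $P$ on its right. As long as it meets no further vertex, a thin neighbourhood on that side is a locally isometric image of a planar strip. This proves the convergence as $\alpha\uparrow\alpha_Q$, up to the next vertex if there is one.

Along a sequence of such angles $\alpha$, the successive reflections are the same. Thus (3) also holds for the limit path, with $y_0=x$ and $\omega=\omega(\alpha_Q)$. A further vertex would place $x$ on a line through two points of $\mathcal Q$. Escape in the direction $-d$ would place $x$ on a line through $Q$ with direction in $\mathcal D$. Both are excluded, so $\theta_Q+\pi$ is regular. The same argument on the left applies to $\theta_Q-\pi$. ∎

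**Theorem 3.5 (exact decomposition).** *For every cell $K$, there are constants $c_{K,d'}$ such that, for all $x\in K$,*
$$
u(x)=\sum_{d'\in\mathcal D}c_{K,d'}\,\mathrm e^{ikd'\cdot x}+\sum_{Q\in\mathcal Q_K}\Big[W_{P(Q)}(r_Q,\theta_Q+\pi)-W_{P(Q)}(r_Q,\theta_Q-\pi)\Big].\tag{17}
$$

*Proof.* Fix $x\in K$. The angles $\alpha_Q$, $Q\in\mathcal Q_K$, split the circle into finitely many arcs. On the sector over each arc, $U(s,\alpha)=u(\gamma_x(s,\alpha))$ solves the Helmholtz equation.

We integrate (10), with $\Psi=\Phi(s)$, over $0<s<R$ and over a compact subarc, and then let the subarc exhaust the arc. By (4) and (8),
$$
|s^{-1}\partial_\alpha U|\lesssim k^2M\Big(1+\sum_{Q\in\mathcal Q}|s-r_Q|^{\lambda-1}\Big)
$$
uniformly in $\alpha$, so dominated convergence applies. Since $s\Phi'(s)\to-\frac1{2\pi}$ as $s\to0$, summing over the arcs gives, for large $R$,
$$
u(x)=\int_0^{2\pi}R\,(\Phi\,\partial_sU-U\Phi')\big|_{s=R}\,d\alpha+\sum_{Q\in\mathcal Q_K}\int_0^R\Phi(s)\big[\partial_\alpha U(s,\alpha_Q-)-\partial_\alpha U(s,\alpha_Q+)\big]\frac{ds}s .
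$$

The bracket vanishes for $s<r_Q$, where $U$ is smooth across $\alpha_Q$. For $s>r_Q$, Lemma 3.4 gives
$$
s^{-1}\partial_\alpha U(s,\alpha_Q\mp)=(s-r_Q)^{-1}\,\partial_\varphi U_{P(Q)}(s-r_Q,\theta_Q\pm\pi),
$$
because both sides are the derivative of $u$ along the left normal of the same geodesic. As $R\to\infty$, we obtain the second sum in (17).

On each arc and for large $s$, the argument leading to (11) gives $U=\pm u(g(x+s\,\omega(\alpha)))$, with a fixed sign and a fixed plane isometry $g$. By Lemma 3.4, the two limiting geodesics do not escape in the direction $-d$. We may thus apply Lemma 3.2, with both the origin and $z$ at $x$. The arc contributes $\pm u^i(gx)$ if one of its geodesics escapes in the direction $-d$, and zero otherwise.

In the first case, this geodesic starts in a direction $-d'$ with $d'\in\mathcal D$, and $\pm u^i(gx)=c\,\mathrm e^{ikd'\cdot x}$. It remains to see that the coefficients do not depend on $x$. For all $x\in K$ and $d'\in\mathcal D$, the geodesic from $x$ with direction $-d'$ meets no vertex, by the definition of $\mathcal L$. It has a flat strip around it, so the associated sign and isometry are locally constant in $x$. Since $K$ is connected, the proof is complete. ∎

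We now pass to the boundary. Let $x(t)$, $0<t<h_e$, be the arclength parametrization of an edge $e$, and set $\delta_e(t)=\min(t,h_e-t)$.

**Corollary 3.6.** *There is $c_*>0$, depending only on $\Omega$, such that on every edge $e$*
$$
q(x(t))=\sum_{d'\in\mathcal D}c_{e,d'}\,\mathrm e^{ikd'\cdot x(t)}+\sum_{Q\in\mathcal Q}v_Q(t)\,\mathrm e^{ik|x(t)-Q|}.\tag{18}
$$
*Here the $c_{e,d'}$ are constants. For every $t\in(0,h_e)$, each $v_Q$ extends holomorphically to the disc $|t'-t|<c_*\delta_e(t)$, where*
$$
|v_Q(t')|\lesssim k^{5/2}M\,\delta_e(t)^{-1}.\tag{19}
$$

*Proof.* Let $K$ be the cell adjacent to $e$. Consider one term $W_{P(Q)}(r,\psi)$ of (17), with $r=r_Q$ and $\psi=\theta_Q\pm\pi$. By Lemma 3.4 and connectedness, $\psi(K)$ lies in one interval $J$ of regular angles. On $e$, we have $r>0$ and $\psi\in\overline J$. By Theorem 3.3, the term is smooth up to $e$, so we may differentiate (17) there.

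Let $(t-t_Q,z_Q)$ be the tangential and normal components of $x(t)-Q$. Then $r(t)^2=(t-t_Q)^2+z_Q^2$ and $\psi'(t)=\pm z_Q/r(t)^2$. The normal derivative of the term is $\mathrm e^{ikr}v$, where
$$
v=\frac{z_Q}r\,(ik\,a_J+\partial_ra_J)\pm\frac{t-t_Q}{r^2}\,\partial_\psi a_J .\tag{20}
$$
The signs depend only on the orientation of $e$.

We have $r(t)\gtrsim\delta_e(t)$. Indeed, if $z_Q=0$, this follows from $Q\notin e$. Otherwise, $|z_Q|$ belongs to a finite set of positive numbers determined by $\Omega$.

Hence, for small $c_1$ and complex $t'$ with $|t'-t|\le c_1\delta_e(t)$,
$$
r(t')=r(t)(1+O(c_1)),\qquad\psi'(t')=\psi'(t)(1+O(c_1)).
$$
Set $\varrho=c_1\delta_e(t)|\psi'(t)|\lesssim c_1$. Taking $t'$ real shows that $\overline J$ contains the interval with centre $\psi(t)$ and radius $\varrho/2$. For complex $t'$ with $|t'-t|\le c_1\delta_e(t)/8$, we have $|\psi(t')-\psi(t)|\le\varrho/4$. Consequently, for small $c_1$, $\psi(t')$ satisfies (14) and $|\arg r(t')|\le c_0/2$.

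We apply (13) with $R_1=4\max\{|x-Q|:x\in\Gamma,\ Q\in\mathcal Q\}$. Cauchy's estimates at $(r(t'),\psi(t'))$ give
$$
|a_J|+|r|\,|\partial_ra_J|+k^{-1}|\partial_\psi a_J|\lesssim k^{3/2}M .
$$
Inserting this in (20) proves (19), with $c_*=c_1/8$. ∎

### 3.4 Exponential convergence

The bound (19) grows with $k$ and is not even square integrable. Both defects are algebraic, and the $hp$-refinement absorbs them.

**Theorem 3.7 ($hp$-best approximation).** *Assume (NT). There is $b>0$, depending only on $\Omega$ and $\sigma$, such that for all $k\ge1$, all directions $d$, and all $n\ge1$,*
$$
\inf_{w\in V_n}\|q-w\|_{0,\Gamma}\lesssim k^{5/2}M\exp(-bn).
$$

*Proof.* On an element $I\in L_j^n$ with $j\ge1$, we have $\delta_e\approx h_I$. By Corollary 3.6, each $v_Q$ is holomorphic and bounded by $Ck^{5/2}Mh_I^{-1}$ in a complex neighbourhood of $I$ of width $\approx h_I$. Bernstein's approximation theorem provides $w_Q\in\mathbb P_{p_I}(I)$ with
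$$
\|v_Q-w_Q\|_{0,I}\lesssim k^{5/2}M\,h_I^{-1/2}\exp(-b_0p_I),\tag{21}
$$
where $b_0>0$ depends only on $c_*$ and $\sigma$.

Set $b_1=\frac12\min(b_0,|\log\sigma|)$ and $h=\exp(-b_1n)$. Let $\Gamma_0$ be the union of the elements of $L_0^n$ and of the elements with $h_I\le h$. We take $w=0$ on $\Gamma_0$. Elsewhere, we define $w$ by replacing $v_Q$ with $w_Q$ in (18).

The element sizes are in geometric progression and $\sigma^n\le h$, so $\Gamma_0$ has length $\lesssim h$. By (8),
$$
\|q\|_{0,\Gamma_0}\lesssim k^2M\,h^{\lambda-1/2}.
$$
Any remaining element $I\in L_j^n$ satisfies $h<h_I\lesssim\sigma^{n-j}$, whence $p_I\ge j\ge n/2-C$. The oscillatory factors have modulus one on $\Gamma$, so summing (21) gives
$$
\|q-w\|_{0,\Gamma\setminus\Gamma_0}\lesssim k^{5/2}M\,h^{-1/2}\exp(-b_0n/2)\le k^{5/2}M\exp(-b_0n/4).
$$
The claim holds with $b=\min\{b_1(\lambda-\frac12),\,b_0/4\}$. ∎

**Theorem 3.8.** *Assume (NT). For all $k\ge1$, all directions $d$, and all $n\ge1$, the solution of (6) satisfies*
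$$
\|q-q_n\|_{0,\Gamma}+\sup_\Omega|u-u_n|\lesssim k^{7/2}\kappa(k)^2\exp(-bn),\qquad n\gtrsim\sqrt{\dim V_n}.
$$

*Proof.* For the first term, combine (7), Theorem 3.7, and (2). For the second, use (1) and $|\Phi(r)|\lesssim r^{-1/4}$, which gives $\sup_x\|\Phi(|x-\cdot|)\|_{0,\Gamma}\lesssim1$. The bound on $n$ is (5). ∎

## 4 Degrees of freedom for some classes of scatterers

Theorem 3.8 reduces the count of unknowns to a polynomial bound on $\kappa(k)$, whose exponent does not matter.

Let $\mathcal R(k)$ be the outgoing resolvent of the Dirichlet Laplacian in $\Omega$. We use the following fact, valid for Lipschitz obstacles [8, Section 6]; see also [16]. If, on a set of wavenumbers, $\|\chi\mathcal R(k)\chi\|_{L^2\to L^2}\le C_\chi k^a$ for some $a$ and all $\chi\in C_c^\infty(\mathbb R^2)$, then $\kappa(k)$ is polynomially bounded on that set.

**Case 1: strictly star-shaped polygons.** Suppose that $x\cdot\mathbf n\ge c>0$ on $\Gamma$. Along a trajectory with direction $\xi$, the quantity $y\cdot\xi$ grows at unit rate. At a reflection, it jumps by $-2(\xi\cdot\mathbf n)(y\cdot\mathbf n)\ge0$. Hence (NT) holds with $T=2R_0$. Chandler-Wilde and Monk [7] proved that $\kappa(k)\lesssim1$ for these polygons.

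**Case 2: no three aligned vertices.** A geodesic of $X$ that is continued through each vertex at an angle $\pm\pi$ is called geometric. Suppose that (NT) holds and that no geometric geodesic passes through three vertices, counted with repetition. Each of them then consists of at most three trajectories, and so leaves $B$ in bounded time. Under these conditions, Baskin and Wunsch [1] proved that $\|\chi\mathcal R(k)\chi\|\le C_\chi k^{-1}$.

**Case 3: arbitrary nontrapping configurations.** For any Lipschitz obstacle with connected exterior and any $\eta>0$, the cut-off resolvent is polynomially bounded outside a set of wavenumbers of measure at most $\eta$. This is a result of Lafontaine, Spence, and Wunsch [16, Theorem 1.1].

As an example with several components, take finitely many squares with disjoint closures, each with a diagonal on the first coordinate axis. Along a trajectory, $y_2\xi_2$ grows at the rate $\xi_2^2$ and does not decrease at reflections. Each reflection exchanges $|\xi_1|$ and $|\xi_2|$, and consecutive reflections occur on different squares. Thus $y_2\xi_2$ gains a fixed amount over any two consecutive flights between squares, and (NT) follows.

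**Corollary 4.1.** *Let $0<\varepsilon<\frac12$. In Cases 1 and 2, for every $k\ge1$ and every direction $d$, the method (6) achieves*
$$
\|q-q_n\|_{0,\Gamma}+\sup_\Omega|u-u_n|\le\varepsilon\qquad\text{with}\qquad\dim V_n\lesssim\log^2(k/\varepsilon).
$$
*Under (NT) alone, the same holds for all $k\ge1$ outside a set of measure at most $\eta$, with a constant depending also on $\eta$.*

*Proof.* In each case, $k^{7/2}\kappa(k)^2$ is polynomially bounded. Choose $n=\lceil C\log(k/\varepsilon)\rceil$ in Theorem 3.8, with $C$ large enough, and use (5). ∎

*Remark 1.* In Case 1, one may also use the Galerkin method for the star-combined operator of [17], as is done in [5, 14]. That operator is coercive uniformly in $k$ and has norm $O(k^{1/2})$. By Céa's lemma and Theorem 3.7, Corollary 4.1 holds for this method too.

## 5 Conclusion

We proved that the field scattered by any nontrapping configuration of sound-soft polygons is, on each cell of a fixed polygonal decomposition, a finite sum of waves with explicit phases and analytic amplitudes. The amplitudes are controlled only up to algebraic factors, and $hp$-refinement turns this control into exponential convergence. The $O(\log^2k)$ count of unknowns thereby extends to arbitrary angles, partial illumination, and multiple scattering.

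The approximation result holds for every wavenumber. For configurations outside Cases 1 and 2, we have not shown that $\kappa(k)$ is polynomially bounded at every wavenumber, which is why Corollary 4.1 excludes a small set there. Our estimates count degrees of freedom and assume exact integration. The cost of the oscillatory quadrature and the conditioning of a particular basis are not addressed.
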